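# Euler characteristics of finite spectra via ambidexterity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the $\mathrm{BP}\langle p-1\rangle$-Euler characteristic of a finite spectrum of type at least $p$ is divisible by $p$. Hence Levy's Euler characteristic fails to be surjective at every prime. At all primes and heights, we prove that the Euler characteristic of the cofiber of a periodic self-map is divisible by the order of every finite $p$-subgroup of the Morava stabilizer group. The proof passes categorical ambidexterity through algebraic K-theory, and needs no connective models of the higher real K-theories.

**Contents.** 1. Introduction. 2. Characterizations of the Euler characteristic. 3. Categorical ambidexterity. 4. Integration in algebraic K-theory. 5. The divisibility argument.

## 1 Introduction

### Background

Fix a prime $p$, and let $\mathcal C_h$ be the $\infty$-category of finite $p$-local spectra of type at least $h$. For $X\in\mathcal C_{h+1}$, the group $\mathrm{BP}\langle h\rangle_*X$ is finite. This gives an Euler characteristic
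$$\chi_h\colon K_0(\mathcal C_{h+1})\longrightarrow\mathbb Z,\qquad \chi_h(X)=\sum_i(-1)^i\operatorname{length}\mathrm{BP}\langle h\rangle_iX .$$
Levy [Lev] introduced this invariant and raised the problem of finding its image. The Smith–Toda complex $V(h)$, when it exists, has $\chi_h=1$. Surjectivity of $\chi_h$ therefore says that $V(h)$ exists in a virtual sense. Non-existence theorems for Smith–Toda complexes, such as Nave's [Nav], concern one cell structure and do not decide this.

The known restrictions come from connective versions of the higher real K-theories. Wood's isomorphism $\mathrm{ko}\otimes C\eta\simeq\mathrm{ku}$ shows that $\chi_1$ is even at $p=2$. Its analogues for $\mathrm{tmf}$ [Mat] show that $\chi_2$ is divisible by $8$ at $p=2$, and by $3$ at $p=3$. Using Real bordism, Carrick–Hill [CH] proved that at $p=2$ the values of $\chi_h$ are divisible by $2^{\nu_2(h)+1}$.

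In each case the divisor is the order of a finite $p$-subgroup of the Morava stabilizer group $\mathbb S_h$. One expects the same at odd primes, but the corresponding connective spectra are not available there. To our knowledge, for $p\ge5$ it was not known whether $\chi_h$ fails to be surjective at any height.

### Overview

We answer this last question at every prime. The group $\mathbb S_h$ first contains an element of order $p$ when $h=p-1$, and the expected divisibility holds at that height.

**Theorem A** (Theorem 5.5). *For every finite $p$-local spectrum $X$ of type at least $p$, the integer $\chi_{p-1}(X)$ is divisible by $p$.*

At a general height we obtain the full expected divisibility under a condition on the class of $X$.

**Theorem B** (Theorem 5.1 and Corollary 5.2). *Let $h\ge1$ and let $F\le\mathbb S_h$ be a finite $p$-group. If the class of $X\in\mathcal C_{h+1}$ vanishes in $K_0(\mathcal C_h)$, then $|F|$ divides $\chi_h(X)$. In particular, if $Y\in\mathcal C_h$ has a $v_h$-self map of degree $2N(p^h-1)$, then $|F|$ divides $N\chi_{h-1}(Y)$.*

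By [Hew], one can take $|F|=p^{\nu_p(h)+1}$ whenever $p-1$ divides $h$. For $p=2$ and $h\equiv2\pmod 4$ one can take $F=Q_8$, which doubles the divisor of [CH] for these spectra. At $p=h=2$ the bound is attained by the spectra of Bhattacharya–Egger [BE].

The method shares an ingredient with Ben-Moshe's proof of chromatic higher semiadditivity [BM]. Colimits and limits of monochromatic categories along $\pi$-finite spaces agree [BMCSY], which gives integration maps between categories. Ben-Moshe uses the multiplicativity of algebraic K-theory to carry this structure to the next height. We carry it to the integers instead, using the boundary map of a localization sequence. There the cardinality of $BF$ turns out to be $1/|F|$, so the existence of an integration map becomes a divisibility statement.

In more detail, let $e$ be connective Lubin–Tate theory, with residue field $k$. Consider the norm functor
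$$\mathrm{Perf}(e)_{hF}\longrightarrow\mathrm{Perf}(e)^{hF}.$$
We first show that, on suitable torsion objects, it is an equivalence modulo objects with finite homotopy. Applying K-theory, we deduce that a relation $c[k]=0$ among equivariant torsion modules forces $|F|$ to divide $c$. Finally, we produce such a relation from $X$, with $c=\pm(p^h-1)\chi_h(X)$.

Two further ingredients are not ours. The localization sequence is an equivariant form of that of Blumberg–Mandell and Barwick–Lawson [BlM, BL]. The finite complex in Proposition 3.3 is due to Hopkins–Ravenel [Rav, §8.3]. Meier–Naumann–Noel used such complexes to prove rational descent for the K-theory of $E_h^{hF}$ [CMNN, Appendix B].

We do not determine the image of $\chi_h$, and the following remains open.

**Question 1.1.** Can the hypothesis on the class of $X$ be removed from Theorem B at all heights?

**Remark 1.2.** The proof of Theorem A uses that an element of order $p$ has an isolated fixed point on the special fiber of Lubin–Tate space. This fails when $h$ is a proper multiple of $p-1$. By Theorem B, a positive answer would follow from the vanishing of $K_0(\mathcal C_{h+1})\to K_0(\mathcal C_h)$.

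## 2 Characterizations of the Euler characteristic

This section collects three standard ways of computing $\chi_h$. From now on, "category" means $\infty$-category. We write $I_m=(p,v_1,\dots,v_{m-1})$.

For a finite spectrum $X$, the comodule $\mathrm{BP}_*X$ has a finite filtration by subcomodules with quotients of the form $\Sigma^d\mathrm{BP}_*/I_m$ [Lan]. If $X\in\mathcal C_j$, then only $m\ge j$ occur. We call this a *Landweber filtration*.

**Proposition 2.1.** *For $X\in\mathcal C_{h+1}$, the integer $\chi_h(X)$ is the sum of the signs $(-1)^d$ over the quotients $\Sigma^d\mathrm{BP}_*/I_{h+1}$ in a Landweber filtration.*

*Proof.* For $m\ge h+1$, the group $\mathrm{Tor}^{\mathrm{BP}_*}(\mathrm{BP}\langle h\rangle_*,\mathrm{BP}_*/I_m)$ is an exterior algebra over $\mathbb F_p$ on $m-h-1$ classes of odd total degree. Its Euler characteristic is $1$ if $m=h+1$, and $0$ otherwise. The claim follows from the universal coefficient spectral sequence. ∎

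**Proposition 2.2.** *Let $h\ge1$, and let $v$ be a $v_h$-self map of $Y\in\mathcal C_h$ of degree $2N(p^h-1)$. Then $\chi_h(Y/v)=N\chi_{h-1}(Y)$.*

*Proof.* Let $P(t)=\sum_i\operatorname{length}(\mathrm{BP}\langle h\rangle_iY)\,t^i$. Suppose that a self-map of $\mathrm{BP}\langle h\rangle\otimes Y$ of degree $2d$ has a cofiber with finite total homotopy. By the long exact sequence, $(1-t^{2d})P(t)$ is a Laurent polynomial, and its value at $t=-1$ is the Euler characteristic of the cofiber. Apply this to $v$, and to multiplication by $v_h$, whose cofiber is $\mathrm{BP}\langle h-1\rangle\otimes Y$. ∎

**Proposition 2.3.** *The class of every $X\in\mathcal C_2$ vanishes in $K_0(\mathcal C_1)$.*

*Proof.* We first show that $[X]=\chi_0(X)[\mathbb S/p]$ for all $X\in\mathcal C_1$. If $X\ne0$, choose an element of order $p$ in its lowest non-zero homotopy group. It extends to a map $\Sigma^i\mathbb S/p\to X$ that is injective on integral homology. The formula follows by induction on the total length of the homology. If $X\in\mathcal C_2$, then $\chi_0(X)=0$ by Proposition 2.1. ∎

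## 3 Categorical ambidexterity

In this section we compare the orbits and the fixed points of a finite group acting on connective Lubin–Tate modules (Theorem 3.4).

Fix $h\ge1$ and a finite $p$-group $F\le\mathbb S_h$. Let $E$ be the Lubin–Tate spectrum of the height $h$ Honda formal group over $k=\mathbb F_{p^h}$, and let $e=\tau_{\ge0}E$. Thus
$$e_*=E_0[u],\qquad E_0=W(k)[[u_1,\dots,u_{h-1}]],\qquad \mathfrak m=(p,u_1,\dots,u_{h-1}).$$
The group $F$ acts on $e$ by maps of commutative algebras over the spherical Witt vectors of $k$. Since $e_*$ is regular, an $e$-module is perfect exactly when its homotopy is finitely generated.

**Definition 3.1.** Let $\mathcal D=\mathrm{Perf}(e)^{hF}$ be the rigid symmetric monoidal category of perfect $e$-modules with a semilinear $F$-action. We use the following thick ideals in $\mathcal D$.

1. $\mathcal P$ is the thick subcategory generated by the induced object $A=F_+\otimes e$. This is $\mathrm{Perf}(e)_{hF}$, embedded by the norm functor.
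2. For an invariant ideal $\mathfrak p\subset E_0$, the ideal $\mathcal D_{\mathfrak p}$ consists of the objects whose homotopy is killed by a power of $\mathfrak p$.
3. $\mathcal D_{\mathrm{fin}}$ consists of the objects whose total homotopy is finite.

We put $\mathcal P_{\mathfrak p}=\mathcal P\cap\mathcal D_{\mathfrak p}$ and $\mathcal P_{\mathrm{fin}}=\mathcal P\cap\mathcal D_{\mathrm{fin}}$.

Here $\mathcal P$ is an ideal because $A\otimes_eV$ is induced for every $V$. The category $\mathcal D$ is closed under Postnikov truncations, and its discrete objects are the finitely generated modules over the twisted group ring $E_0\rtimes F$. An object is bounded exactly when its homotopy is killed by a power of $u$.

Recall that the *inertia group* of a prime $\mathfrak q\subset E_0$ consists of the elements of $F$ that preserve $\mathfrak q$ and act trivially on $E_0/\mathfrak q$. For the rest of this section and the next we make the following assumption.

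**Assumption 3.2.** Either $\mathfrak p=\mathfrak m$, or $\mathfrak p=(p)$ and every prime $\mathfrak q\neq\mathfrak m$ containing $p$ has trivial inertia group.

We shall need the following consequence of the construction of Hopkins–Ravenel. We recall its proof.

**Proposition 3.3.** *There are an integer $m\ge1$, a finite $p$-local spectrum $T$ built from $m|F|$ even cells, and a cofiber sequence in $\mathcal D$*
$$\Sigma^{2r}A^{\oplus m}\longrightarrow e\otimes T\longrightarrow V$$
*in which $V$ is bounded.*

*Proof.* The group $F$ acts faithfully on $E^0(\mathbb{CP}^\infty)/\mathfrak m=k[[x]]$. It therefore acts faithfully on $W=E_0(T_0)/\mathfrak m$, where $T_0=\Sigma^\infty_+\mathbb{CP}^s$ and $s$ is large.

Let $d=\dim W$, and consider the partition $\lambda=(p-1)\cdot(d-1,d-2,\dots,0)$. Its hook lengths are prime to $p$, so its Young symmetrizer defines a $p$-local idempotent. Let $T$ be the corresponding summand of $T_0^{\otimes|\lambda|}$, as in J. Smith's construction [Rav, Appendix C].

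The representation $E_0(T)/\mathfrak m$ is the Steinberg representation of $\mathrm{GL}(W)$, which is projective over $\mathrm{GL}_d(\mathbb F_p)$. By the Jordan normal form, every element of order $p$ in $\mathrm{GL}(W)$ is conjugate into $\mathrm{GL}_d(\mathbb F_p)$. Hence $E_0(T)/\mathfrak m$ is free over every subgroup of $F$ of order $p$. Since $F$ lies in a division algebra, it has no subgroup $C_p\times C_p$. By Chouinard's theorem [Cho], $E_0(T)/\mathfrak m$ is free over $k[F]$, say of rank $m\geq1$.

Choose $r$ so large that $e_{2r}T=E_{2r}T$. The reduction of this module modulo $\mathfrak m$ is again free of rank $m$ over $k[F]$, because the $p$-group $F$ acts trivially on the line $E_{2r}/\mathfrak m$. Lifting a basis gives a map $\Sigma^{2r}A^{\oplus m}\to e\otimes T$. By Nakayama's lemma and a comparison of ranks, it becomes an isomorphism after inverting $u$. Its cofiber is therefore bounded. ∎

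**Theorem 3.4.** *The norm functor induces a functor*
$$\mathcal P_{\mathfrak p}/\mathcal P_{\mathrm{fin}}\longrightarrow\mathcal D_{\mathfrak p}/\mathcal D_{\mathrm{fin}}$$
*that is an equivalence after idempotent completion.*

*Proof.* Let $P\in\mathcal P_{\mathfrak p}$ and $Q\in\mathcal D_{\mathrm{fin}}$. By duality, every map $P\to Q$ factors through $P\otimes_e P^\vee\otimes_e Q$, which lies in $\mathcal P_{\mathrm{fin}}$. This implies that the functor is fully faithful. It remains to show that the thick subcategory $\mathcal T$ generated by $\mathcal P_{\mathfrak p}$ and $\mathcal D_{\mathrm{fin}}$ is all of $\mathcal D_{\mathfrak p}$.

We begin with bounded objects. Filtering, we reduce to a finitely generated module $M$ over $(E_0/\mathfrak p)\rtimes F$. If $\mathfrak p=\mathfrak m$, then $M\in\mathcal D_{\mathrm{fin}}$.

Suppose that $\mathfrak p=(p)$, and put $S=E_0/p$. By Assumption 3.2, the extension $S^F\to S$ is Galois away from the closed point. Thus there are traces $f_i=\sum_{g\in F}g(a_i)$ such that $S/(f_1,\dots,f_t)$ has finite length.

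On any bounded complex $M'$ of finitely generated $S\rtimes F$-modules, multiplication by $f_i$ factors as
$$M'\longrightarrow F_+\otimes M'\longrightarrow M',\qquad y\longmapsto\sum_g g\otimes a_i\,g^{-1}y\longmapsto f_iy .$$
The middle term lies in $\mathcal P_{\mathfrak p}$. In $\mathcal D_{\mathfrak p}/\mathcal P_{\mathfrak p}$, the object $M'$ is therefore a retract of the cone of $f_i$. Iterating, $M$ is a retract in this quotient of its Koszul complex on $f_1,\dots,f_t$. That complex lies in $\mathcal D_{\mathrm{fin}}$, so $M\in\mathcal T$.

Now let $Q\in\mathcal D_{\mathfrak p}$ be arbitrary, and tensor it with the sequence of Proposition 3.3. The first term lands in $\mathcal P_{\mathfrak p}$ and the last term is bounded, so $Q\otimes T\in\mathcal T$. The finite $p$-local spectra $T'$ with $Q\otimes T'\in\mathcal T$ form a thick subcategory. It contains the type $0$ spectrum $T$, and so it contains the sphere by the thick subcategory theorem [HS]. Hence $Q\in\mathcal T$. ∎

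**Remark 3.5.** For $\mathfrak p=\mathfrak m$, the two sides are the orbits and the fixed points of $F$ on the monochromatic part of $\mathrm{Perf}(E)$. The theorem is then an instance of the semiadditivity of monochromatic categories [BMCSY, Theorem 2.29], the input to the argument of [BM]. The case $\mathfrak p=(p)$ also involves the lower heights, and it is the one needed for Theorem A.

## 4 Integration in algebraic K-theory

We now apply K-theory to Theorem 3.4, in order to bound the order of the class of the residue field from below (Theorem 4.5).

For a spectrum $M$ whose total homotopy is a $W(k)$-module of finite length, write
$$\ell(M)=\sum_i(-1)^i\operatorname{length}_{W(k)}\pi_iM .$$
The only simple $E_0\rtimes F$-module is $k$. Hence $[M]=\ell(M)[k]$ in $K_0(\mathcal D_{\mathrm{fin}})$, and $\ell$ identifies this group with $\mathbb Z$.

Let $M\in\mathcal P_{\mathrm{fin}}$. The spectrum $M_{hF}$ is bounded below, and its homotopy groups have finite length. Since $M\in\mathcal P$, the norm map $M_{hF}\to M^{hF}$ is an isomorphism, so $M_{hF}$ is also bounded above. We may therefore integrate over $BF$.

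**Definition 4.1.** We define a bilinear pairing
$$K_0(\mathcal P_{\mathrm{fin}})\times K_0(\mathcal D)\longrightarrow\mathbb Z,\qquad\langle M,Q\rangle=\ell\big((M\otimes_eQ)_{hF}\big).$$

Note that $\langle M,A\rangle=\ell(M)$ and $\langle M,e\rangle=\ell(M_{hF})$. To compare these two numbers, we study the class
$$\delta=[A]-|F|\,[e]\in K_0(\mathcal D).$$
We start with an algebraic lemma, which is used again in Section 5.

**Lemma 4.2.** *Let $S$ be $E_0$ or $E_0/p$. Let $Z\subset\operatorname{Spec}S$ be the closure of the set of points of characteristic $0$ with non-trivial inertia. Let $\xi=[W_1]-[W_2]$, where $W_1$ and $W_2$ are $S\rtimes F$-modules that are free of the same finite rank over $S$. Then, in the Grothendieck group of finitely generated $S\rtimes F$-modules, the image of multiplication by $\xi^{\dim S+1}$ lies in the span of the modules supported on $Z$.*

*Proof.* Let $\Phi_d$ be the Serre subcategory of modules supported on the union of $Z$ and a closed set of dimension at most $d$. Thus $\Phi_{-1}$ consists of the modules supported on $Z$.

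Objects of $\Phi_d/\Phi_{d-1}$ have finite length. A simple object is given by the orbit of a $d$-dimensional point $\eta\notin Z$, together with a simple module over $\kappa(\eta)\rtimes F_\eta$, where $F_\eta$ is the stabilizer. The inertia group acts trivially on such a module, since it is either trivial or a normal $p$-subgroup in characteristic $p$. By Galois descent, $\kappa(\eta)$ is the only simple module.

A class in $K_0(\Phi_d/\Phi_{d-1})$ is thus determined by its lengths at the points $\eta$, and so it is killed by $\xi$. Therefore $\xi$ maps $K_0(\Phi_d)$ into the image of $K_0(\Phi_{d-1})$, which proves the claim. ∎

Call an object $Q\in\mathcal D$ *transverse* if $P\otimes_eQ\in\mathcal D_{\mathrm{fin}}$ for all $P\in\mathcal D_{\mathfrak p}$.

**Lemma 4.3.** *A non-zero multiple of $\delta$ is an integral combination of classes of transverse objects.*

*Proof.* Proposition 3.3 gives
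$$[V]=m|F|\,[e]-m[A]=-m\delta .$$
If $\mathfrak p=\mathfrak m$, the bounded object $V$ is transverse, and we are done.

Suppose that $\mathfrak p=(p)$. From $[A]^2=|F|\,[A]$ we get $\delta^2=-|F|\,\delta$. Hence $\delta^{h+1}[V]$ is a non-zero multiple of $\delta$.

The class $[V]$ is the alternating sum of the classes of the homotopy groups of $V$. On discrete objects, $\delta$ acts as $[F_+\otimes E_0]-|F|\,[E_0]$. By Lemma 4.2, the class $\delta^{h+1}[V]$ is a combination of discrete objects supported on $Z$.

Every point of $Z$ has non-trivial inertia, as this is a closed condition. By Assumption 3.2, the set $Z$ meets the locus $p=0$ at most in $\mathfrak m$. Discrete objects supported on $Z$ are therefore transverse. ∎

The next statement says that, on the relevant classes, the cardinality of $BF$ is $1/|F|$.

**Proposition 4.4.** *If $M\in K_0(\mathcal P_{\mathrm{fin}})$ maps to zero in $K_0(\mathcal P_{\mathfrak p})$, then*
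$$\ell(M)=|F|\cdot\ell(M_{hF}).$$

*Proof.* If $Q$ is transverse, then $P\mapsto P\otimes_eQ$ maps $\mathcal P_{\mathfrak p}$ to $\mathcal P_{\mathrm{fin}}$. So $\langle-,Q\rangle$ factors through $K_0(\mathcal P_{\mathfrak p})$, and $\langle M,Q\rangle=0$. As the pairing takes values in $\mathbb Z$, Lemma 4.3 gives $\langle M,\delta\rangle=0$. This is the asserted equation. ∎

**Theorem 4.5.** *If $c\,[k]=0$ in $K_0(\mathcal D_{\mathfrak p})$, then $|F|$ divides $c$.*

*Proof.* The localization theorem in algebraic K-theory [BGT] gives a commutative diagram with exact rows
$$\begin{array}{ccccc}
K_1(\mathcal P_{\mathfrak p}/\mathcal P_{\mathrm{fin}})&\longrightarrow&K_0(\mathcal P_{\mathrm{fin}})&\longrightarrow&K_0(\mathcal P_{\mathfrak p})\\
\downarrow&&\downarrow&&\downarrow\\
K_1(\mathcal D_{\mathfrak p}/\mathcal D_{\mathrm{fin}})&\longrightarrow&K_0(\mathcal D_{\mathrm{fin}})&\longrightarrow&K_0(\mathcal D_{\mathfrak p}).
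\end{array}$$
Since $K_1$ is invariant under idempotent completion, the left vertical map is an isomorphism by Theorem 3.4.

By assumption, the class $c[k]\in K_0(\mathcal D_{\mathrm{fin}})$ is a boundary. It is therefore the image of a class $M\in K_0(\mathcal P_{\mathrm{fin}})$ that vanishes in $K_0(\mathcal P_{\mathfrak p})$. By Proposition 4.4, we have $c=\ell(M)=|F|\cdot\ell(M_{hF})$. ∎

## 5 The divisibility argument

It remains to produce relations of the form $c[k]=0$ from finite spectra. We take $\mathfrak p=\mathfrak m$ for Theorem B, and $\mathfrak p=(p)$ for Theorem A.

### Divisibility for periodic classes

**Theorem 5.1.** *If the class of $X\in\mathcal C_{h+1}$ vanishes in $K_0(\mathcal C_h)$, then $|F|$ divides $\chi_h(X)$.*

*Proof.* For $Y\in\mathcal C_h$, the homotopy groups of $E\otimes Y$ have finite length, so $\tau_{\ge0}(E\otimes Y)$ lies in $\mathcal D_{\mathfrak m}$. Truncation preserves cofiber sequences up to an object of $\mathcal D_{\mathrm{fin}}$. We thus get an exact functor $\mathcal C_h\to\mathcal D_{\mathfrak m}/\mathcal D_{\mathrm{fin}}$, and we form the pullback
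$$\mathcal L=\mathcal C_h\times_{\mathcal D_{\mathfrak m}/\mathcal D_{\mathrm{fin}}}\mathcal D_{\mathfrak m}.$$
An object $(Y,L)$ of $\mathcal L$ comes with isomorphisms $E_iY\cong\pi_iL$ for large $i$. Any given morphism of $\mathcal L$ respects them for large $i$.

Verdier quotients are stable under pullback [CDH+, Appendix A]. Hence $\mathcal L\to\mathcal C_h$ is a Verdier quotient with kernel $\mathcal D_{\mathrm{fin}}$, and we have an exact sequence
$$K_0(\mathcal D_{\mathrm{fin}})\longrightarrow K_0(\mathcal L)\longrightarrow K_0(\mathcal C_h).$$

We next construct a homomorphism $\psi\colon K_0(\mathcal L)\to\mathbb Z$. Let
$$B=\bigoplus_{j=0}^{p^h-2}\Sigma^{2j}\mathrm{BP}\langle h\rangle .$$
We claim that for any map $Y\to Y'$ in $\mathcal C_h$ and all large $i$, the image of $B_iY\to B_iY'$ and the image of $E_iY\to E_iY'$ have the same length. The lengths are taken over $\mathbb Z_{(p)}$ and $W(k)$ respectively.

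To see this, note that $v_h$ acts bijectively on $\mathrm{BP}\langle h\rangle_*Y$ in large degrees. In these degrees the groups agree with the Johnson–Wilson homology $E(h)_*Y$. Moreover, $E_*Y$ is the flat base change of $E(h)_*Y$ to $E_*$. A finitely generated $E(h)_*$-module $M$ killed by a power of $I_h$ is filtered by shifts of $\mathbb F_p[v_h^{\pm1}]$, so
$$\operatorname{length}\,(E_*\otimes_{E(h)_*}M)_i=\sum_{j=0}^{p^h-2}\operatorname{length}M_{i-2j}.$$
Applying this to the image of $E(h)_*Y\to E(h)_*Y'$ proves the claim.

The claim for identity maps shows that the sum
$$\psi(Y,L)=\sum_i(-1)^i\big(\operatorname{length}B_iY-\operatorname{length}\pi_iL\big)$$
is finite. To check that it is additive on a cofiber sequence, cut off the two long exact sequences at a large degree. In each, the failure of additivity is the length of the image of the map at the cut. These two lengths agree by the claim.

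Now $E\otimes X=0$, so $(X,0)$ is an object of $\mathcal L$. By hypothesis and exactness, $[(X,0)]=c\,[(0,k)]$ for some integer $c$. Applying $\psi$ gives $(p^h-1)\chi_h(X)=-c$. Projecting to $\mathcal D_{\mathfrak m}$ gives $c[k]=0$ in $K_0(\mathcal D_{\mathfrak m})$. By Theorem 4.5, $|F|$ divides $c$, and hence it divides $\chi_h(X)$. ∎

**Corollary 5.2.** *If $Y\in\mathcal C_h$ has a $v_h$-self map $v$ of degree $2N(p^h-1)$, then $|F|$ divides $N\chi_{h-1}(Y)$.*

*Proof.* The degree of $v$ is even, so $[Y/v]=0$ in $K_0(\mathcal C_h)$. Combine Theorem 5.1 with Proposition 2.2. ∎

### Divisibility at height $p-1$

We do not know whether every $X\in\mathcal C_{h+1}$ has trivial class in $K_0(\mathcal C_h)$. By Proposition 2.3 it does have trivial class in $K_0(\mathcal C_1)$, and at height $p-1$ this is enough. We first check Assumption 3.2.

**Lemma 5.3.** *Let $h=p-1$ and $F=C_p$. Then every prime $\mathfrak q\ne\mathfrak m$ of $E_0$ containing $p$ has trivial inertia group.*

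*Proof.* Otherwise, the universal deformation acquires an automorphism of order $p$ over $E_0/\mathfrak q$, and hence over its field of fractions. Over this field the formal group has height $j$, with $1\le j<p-1$. Its endomorphism ring embeds in a central division algebra of dimension $j^2$ over $\mathbb Q_p$. This algebra then contains $\mathbb Q_p(\zeta_p)$, so $p-1$ divides $j$, a contradiction. ∎

The following computation holds for all $h\geq1$ and all $F$.

**Proposition 5.4.** *For $X\in\mathcal C_{h+1}$ we have*
$$[e\otimes X]=(p^h-1)\,\chi_h(X)\,[k]\quad\text{in }K_0(\mathcal D_{(p)}).$$

*Proof.* Let $S=E_0/p$, and let $G$ be the Grothendieck group of finitely generated $S\rtimes F$-modules. By dévissage, $G$ is also the Grothendieck group of finitely generated $E_0\rtimes F$-modules killed by a power of $p$. The object $e\otimes X$ is bounded, so it suffices to compute $\sum_i(-1)^i[e_iX]$ in $G$.

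Since $F$ acts on $e_*$ together with its formal group, the groups $\mathrm{Tor}^{\mathrm{BP}_*}(e_*,M)$ are graded $e_*\rtimes F$-modules, naturally in the comodule $M$. Resolve $X$ by finitely many finite spectra with free $\mathrm{BP}$-homology, as in [CS], and tensor the resolution with $e$. This gives an $F$-equivariant spectral sequence
$$\mathrm{Tor}^{\mathrm{BP}_*}(e_*,\mathrm{BP}_*X)\Longrightarrow e_*X .$$
For $m\ge1$, define
$$P_m(q)=\sum_{s,i}(-1)^s\big[\mathrm{Tor}^{\mathrm{BP}_*}_{s,2i}(e_*,\mathrm{BP}_*/I_m)\big]\,q^i\ \in\ G[[q]].$$
For $m\ge h+1$, these Tor groups are finitely generated over $e_*$ and killed by a power of $u$, so $P_m$ is a polynomial. The exact sequences of comodules given by multiplication by $v_m$ show that
$$P_{m+1}(q)=(1-q^{p^m-1})\,P_m(q).$$
In particular, $P_m(1)=0$ for $m\ge h+2$. By a Landweber filtration and Proposition 2.1, the class of $e\otimes X$ is $\chi_h(X)\,P_{h+1}(1)$.

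It remains to evaluate $P_{h+1}(1)$. Let $w$ be the operator on $G$ given by tensoring with the invertible module $\pi_2(e)/p$, and put $x=1-w$. Lemma 4.2 applies with $Z$ empty and $\dim S=h-1$, so $x^h=0$. We have $P_1(q)=(1-qw)^{-1}[S]$ and $1-qw=(1-q)+qx$. Therefore
$$P_{h+1}(q)=\prod_{j=1}^{h}(1-q^{p^j-1})\cdot\sum_{i=0}^{h-1}\frac{(-qx)^i}{(1-q)^{i+1}}\,[S].$$
Only the term $i=h-1$ contributes at $q=1$, which gives
$$P_{h+1}(1)=\prod_{j=1}^{h}(p^j-1)\cdot(-x)^{h-1}[S].$$

On the other hand, for $1\le j<h$ the element $v_j$ is an invariant section of $\pi_{2(p^j-1)}(e)$ modulo $(p,u_1,\dots,u_{j-1})$. It is a non-zero-divisor there, and its vanishing locus is $u_j=0$. Using $x^h=0$ once more, we obtain
$$[k]=\prod_{j=1}^{h-1}\big(1-w^{1-p^j}\big)[S]=\prod_{j=1}^{h-1}(p^j-1)\cdot(-x)^{h-1}[S].$$
Hence $P_{h+1}(1)=(p^h-1)[k]$, as required. ∎

**Theorem 5.5.** *For every $X\in\mathcal C_p$, the integer $\chi_{p-1}(X)$ is divisible by $p$.*

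*Proof.* Let $h=p-1$ and choose a subgroup $F=C_p$ of $\mathbb S_h$. By Lemma 5.3, Assumption 3.2 holds for $\mathfrak p=(p)$.

The exact functor $e\otimes-$ maps $\mathcal C_1$ to $\mathcal D_{(p)}$. By Proposition 2.3, the class $[e\otimes X]$ vanishes in $K_0(\mathcal D_{(p)})$. Proposition 5.4 turns this into the relation
$$(p^h-1)\,\chi_h(X)\,[k]=0 .$$
By Theorem 4.5, $p$ divides $(p^h-1)\chi_h(X)$, and so it divides $\chi_h(X)$. ∎

As an application, we obtain a restriction on the cohomology of finite spectra. The case of a single generator is the non-existence of $V(p-1)$.

**Corollary 5.6.** *Let $X$ be a finite $p$-local spectrum. Suppose that $H^*(X;\mathbb F_p)$ is free over the exterior algebra on $Q_0,\dots,Q_{p-1}$, with $a$ generators in even degrees and $b$ generators in odd degrees. Then $a\equiv b\pmod p$.*

*Proof.* The Adams spectral sequence of $\mathrm{BP}\langle p-1\rangle\otimes X$ is concentrated on the zero line, where it is dual to the space of generators. Thus $\mathrm{BP}\langle p-1\rangle_*X$ is finite, so $X\in\mathcal C_p$, and $\chi_{p-1}(X)=a-b$. Now apply Theorem 5.5.∎## References

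[BL] C. Barwick and T. Lawson, *Regularity of structured ring spectra and localization in K-theory*, arXiv:1402.6038.

[BM] S. Ben-Moshe, *Chromatic higher semiadditivity via redshift*, arXiv:2501.08092.

[BMCSY] S. Ben-Moshe, S. Carmeli, T. M. Schlank and L. Yanovski, *Descent and cyclotomic redshift for chromatically localized algebraic K-theory*, J. Amer. Math. Soc. 38 (2025).

[BE] P. Bhattacharya and P. Egger, *A class of 2-local finite spectra which admit a $v_2^1$-self-map*, Adv. Math. 360 (2020).

[BGT] A. Blumberg, D. Gepner and G. Tabuada, *A universal characterization of higher algebraic K-theory*, Geom. Topol. 17 (2013).

[BlM] A. Blumberg and M. Mandell, *The localization sequence for the algebraic K-theory of topological K-theory*, Acta Math. 200 (2008).

[CDH+] B. Calmès, E. Dotto, Y. Harpaz, F. Hebestreit, M. Land, K. Moi, D. Nardin, T. Nikolaus and W. Steimle, *Hermitian K-theory for stable ∞-categories II: Cobordism categories and additivity*, arXiv:2009.07224.

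[CH] C. Carrick and M. A. Hill, *On higher real K-theories and finite spectra*, preprint, 2025.

[Cho] L. Chouinard, *Projectivity and relative projectivity over group rings*, J. Pure Appl. Algebra 7 (1976).

[CMNN] D. Clausen, A. Mathew, N. Naumann and J. Noel, *Descent in algebraic K-theory and a conjecture of Ausoni–Rognes*, J. Eur. Math. Soc. 22 (2020).

[CS] P. Conner and L. Smith, *On the complex bordism of finite complexes*, Publ. Math. IHÉS 37 (1969).

[Hew] T. Hewett, *Finite subgroups of division algebras over local fields*, J. Algebra 173 (1995).

[HS] M. Hopkins and J. Smith, *Nilpotence and stable homotopy theory II*, Ann. of Math. 148 (1998).

[Lan] P. Landweber, *Homological properties of comodules over $MU_*(MU)$ and $BP_*(BP)$*, Amer. J. Math. 98 (1976).

[Lev] I. Levy, *The algebraic K-theory of the K(1)-local sphere*, arXiv:2209.05314.

[Mat] A. Mathew, *The homology of tmf*, Homology Homotopy Appl. 18 (2016).

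[Nav] L. Nave, *The Smith–Toda complex $V((p+1)/2)$ does not exist*, Ann. of Math. 171 (2010).

[Rav] D. Ravenel, *Nilpotence and Periodicity in Stable Homotopy Theory*, Ann. of Math. Studies 128, Princeton University Press, 1992.
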